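\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\noindent{\large\bfseries Non-crossing permutations on surfaces: the exact denominator and all coefficients}

\bigskip
\noindent\emph{Polygon diagrams extend non-crossing permutations to surfaces of genus $g$ with $n$ boundary components. Do, He and Mathews proved that their number is a product of binomial coefficients and a rational function. They bounded its denominator by $3g-2+n$ linear factors in each variable, and identified the leading coefficients of the pruned count with intersection numbers. We determine the denominator for all $g$ and $n$: it has exactly $g+\lfloor (n-1)/2\rfloor$ factors in each variable. We also express every coefficient of both counts in terms of intersection numbers on moduli spaces of curves.}

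\tableofcontents
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Take a compact connected oriented surface of genus $g$ with $n\ge1$ numbered boundary circles, and mark $\mu_i\ge0$ points on the $i$-th circle. A \emph{polygon} is an embedded disc whose boundary is a cycle of one or more properly embedded arcs. These arcs are its \emph{edges} and their endpoints are its \emph{vertices}. A \emph{polygon diagram} is a family of disjoint polygons having the marked points as its set of vertices. Let $P_{g,n}(\mu_1,\dots,\mu_n)$ count polygon diagrams up to orientation preserving homeomorphisms that fix the boundary pointwise. In particular $P_{g,n}(0,\dots,0)=1$.

The polygons of a diagram are the cycles of a permutation of the marked points. The disc gives the non-crossing permutations, and the annulus gives the annular ones studied by Mingo and Nica \cite{MN}. The numbers $P_{g,n}$ were introduced by Do, He and Mathews \cite{DHM}, following work of Do, Koyama and Mathews \cite{DKM} on diagrams of arcs. Throughout we write
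\[
\chi=2g-2+n,\qquad c_\mu=\binom{2\mu-1}{\mu},\quad c_0=1,\qquad
R_{g,n}(\mu_1,\dots,\mu_n)=\frac{P_{g,n}(\mu_1,\dots,\mu_n)}{c_{\mu_1}\cdots c_{\mu_n}}.
\]
By \cite[Theorem 2]{DHM}, for $\chi>0$ the function $R_{g,n}$ is rational, and its denominator divides $\prod_{i=1}^n\prod_{m=1}^{3g-2+n}(2\mu_i-2m+1)$. That paper computes $R_{0,3}$ and $R_{1,1}$, and notes that a factor cancels in the latter. The next two cases are as follows.

\begin{proposition}\label{examples}
Put $\rho_i=\mu_i/(2\mu_i-1)$. Let $e_k$ be the elementary symmetric polynomials in the $\mu_j$, and $e_k^{(i)}$ those in the $\mu_j$ with $j\ne i$. Then
\begin{align*}
R_{0,4}&=1+\frac{e_1}{8}\prod_{j=1}^4(2\mu_j+1)+\frac{3e_1+e_2}{4}-e_3-3e_4
-\frac18\sum_i\rho_i\big(9+4e_1^{(i)}+4e_2^{(i)}\big)+\frac14\sum_{i<j}\rho_i\rho_j,\\
R_{1,2}&=1+\frac{8e_1^2e_2-8e_2^2+4e_1^3+8e_1e_2+10e_1^2+150e_2+97e_1}{192}
-\frac{\rho_1(37+8\mu_2)+\rho_2(37+8\mu_1)}{64}+\frac{\rho_1\rho_2}{32}.
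\end{align*}
\end{proposition}

Each variable contributes one factor to these denominators, where the bound above allows two and three respectively. Our first theorem gives the answer in general.

\begin{theorem}\label{denominator}
Let $\chi>0$ and $a=g+\lfloor (n-1)/2\rfloor$. In lowest terms, the denominator of $R_{g,n}$ is
\[
\prod_{i=1}^n(2\mu_i-1)(2\mu_i-3)\cdots(2\mu_i-2a+1).
\]
Indeed $R_{g,n}(\mu,0,\dots,0)$ already has a pole at each of $\mu=\frac12,\frac32,\dots,a-\frac12$.
\end{theorem}

Thus the bound of \cite{DHM} is attained only by the pair of pants.

Call a diagram \emph{pruned} if none of its edges cuts a disc off the surface, and let $Q_{g,n}(\nu_1,\dots,\nu_n)$ count pruned diagrams. By \cite[Theorems 4 and 5]{DHM}, $Q_{g,n}$ is a quasi-polynomial whose coefficients of top degree are intersection numbers of $\psi$-classes on $\Mbar_{g,n}$. To describe all the coefficients we need a second family of intersection numbers. Let $\Omega_{g,n+2m}^{(1^n,0^{2m})}$ be the spin class with $n$ Neveu--Schwarz points and $2m$ Ramond points, as normalised by Alexandrov and Norbury \cite[Section 2.1]{AN}. For $m=0$ it is Norbury's class $\Theta_{g,n}$. Take variables $\alpha$, $\hbar$, $u=(u_0,u_1,\dots)$ and $v=(v_0,v_1,\dots)$. Put $\epsilon=\hbar/4$ and
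\begin{align*}
F^\psi(u)&=\sum_{g\ge0,\,n\ge1}\frac{\epsilon^{2g-2+n}}{n!}\sum_{d_1+\dots+d_n=3g-3+n}\ \int_{\Mbar_{g,n}}\prod_{i=1}^n\psi_i^{d_i}u_{d_i},\\
F^\Omega(v)&=\sum_{g,m\ge0,\,n\ge1}\frac{(-\alpha^2)^m}{n!\,(2m)!}\sum_{d_1+\dots+d_n=g+m-1}\ \int_{\Mbar_{g,n+2m}}\Omega_{g,n+2m}^{(1^n,0^{2m})}\prod_{i=1}^n\psi_i^{d_i}\epsilon^{2d_i+1}v_{d_i}.
\end{align*}
We shift these two series and couple them. With $(-1)!!=1$, set
\begin{gather*}
u_d^*=(2d-1)!!\Big(\alpha-\frac{d-\delta_{d,1}}{\epsilon}\Big),\qquad
v_d^*=-(2d-1)!!\Big(\alpha+\frac{d+1-\delta_{d,0}}{\epsilon}\Big),\\
\Delta=\sum_{d\ge0}(2d-1)!!\,(2d+1)!!\,\partial_{u_d}\partial_{v_d},\qquad
Y(u,v)=e^{\Delta}\exp\big(F^\psi(u+u^*)+F^\Omega(v+v^*)\big).
\end{gather*}
Next we average over $\alpha$. Let $\E$ be the linear functional on polynomials in $\alpha$ given by
\[
\E[e^{r\alpha}]=e^{K(r)},\qquad
K(r)=\sum_{\substack{g\ge0,\,n\ge1\\(g,n)\ne(0,1)}}\hbar^{2g-2+n}\frac{r^n}{n!}
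=\frac{e^{\hbar r}-1}{\hbar^2(1-\hbar^2)}-\frac r\hbar,
\]
applied coefficientwise to series in the other variables. Define $G$ and $G_\chi$ by
\begin{equation}\label{Gdef}
G=\log\E\bigg[e^{r\alpha}\,\frac{Y(u,v)}{Y(0,0)}\bigg]=\frac{r^2}{2}+\sum_{\chi\ge1}\hbar^\chi\, G_\chi(r,u,v).
\end{equation}
We will see that each $G_\chi$ is a polynomial, whose coefficients are finite sums of rational multiples of products of the intersection numbers above. Finally, for $d\ge0$ let
\begin{gather*}
A_d(\mu)=2\mu\prod_{j=1}^d(2\mu+2j-1),\qquad
B_d(\mu)=\frac{(-1)^d(2d-1)!!\,(2d+1)!!\;2\mu}{(2\mu-1)(2\mu-3)\cdots(2\mu-2d-1)},\\
H_d(\nu)=(2d+1)!!\,[z^{2d+1}]\Big(\frac{1+z}{1-z}\Big)^{\nu}.
\end{gather*}
Here $H_d$ is an odd polynomial of degree $2d+1$ with leading coefficient $2^{d+1}/d!$.

\begin{theorem}\label{formula}
For $\chi>0$ and all integers $\mu_i,\nu_i\ge0$,
\begin{align*}
R_{g,n}(\mu_1,\dots,\mu_n)&=\prod_{i=1}^n\Big(\partial_r+\sum_{d\ge0}\big(A_d(\mu_i)\,\partial_{u_d}+B_d(\mu_i)\,\partial_{v_d}\big)\Big)\,G_\chi\,\Big|_{r=u=v=0},\\
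Q_{g,n}(\nu_1,\dots,\nu_n)&=\prod_{i=1}^n\Big(\delta_{\nu_i,0}\,\partial_r+\sum_{d\ge0}H_d(\nu_i)\big(\partial_{u_d}-(-1)^{\nu_i}\partial_{v_d}\big)\Big)\,G_\chi\,\Big|_{r=u=v=0}.
\end{align*}
\end{theorem}

The functions $1,A_d,B_d$ are linearly independent, so this identifies each individual coefficient of $R_{g,n}$. The $\psi$-classes govern the polynomial growth of the counts. The spin classes govern the poles of $R_{g,n}$ and the dependence of $Q_{g,n}$ on parity. A single grading controls both.

\begin{theorem}\label{weights}
Give $u_d$ weight $(2d+1)/3$, give $v_d$ weight $2d+1$, and give $r$ weight $0$. Then $G_\chi$ is a polynomial of weight at most $\chi$. Its part of weight $\chi$ is the coefficient of $\hbar^\chi$ in
\[
F^\psi(u)+\log\E_0\big[\exp\big(r\alpha+F^\Omega(v)\big)\big],
\]
where $\E_0$ is the expectation over a standard Gaussian $\alpha$. Moreover the following hold for $\chi>0$.
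\begin{enumerate}
\item[(i)] Let $h\le n$ and $m_1,\dots,m_h\ge1$. The iterated residue of $R_{g,n}$ at $\mu_1=m_1-\frac12,\dots,\mu_h=m_h-\frac12$ is zero whenever $\sum_j(2m_j-1)>\chi$.
\item[(ii)] Fix $\nu_2,\dots,\nu_n$. The polynomials giving $Q_{g,n}$ for odd $\nu_1$ and for positive even $\nu_1$ differ by a polynomial of degree at most $2a-1$. Equality holds when $\nu_2=\dots=\nu_n=0$.
\end{enumerate}
\end{theorem}

The term $F^\psi(u)$ recovers the leading coefficients found in \cite{DHM}. Theorem \ref{denominator} shows that the converse of (i) holds for $h=1$. For $h\ge2$ we have not proved the converse.

We start from the recursion of \cite{DHM}, and observe that it is the recursion of Kazarian and Zograf \cite{KZ} for dessins d'enfant, with one of the two vertex weights made random. The parameter $\alpha$ is the difference of the two weights. Dessins are the Feynman graphs of the Laguerre ensemble \cite{YZ}, and the averaging is in the spirit of Borot's stuffed maps \cite{Bor}, whose faces have arbitrary topology.

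The closest earlier work concerns dessins with $\alpha=0$. For these, Do and Norbury \cite{DN} showed that the pole at the hard edge has order $2g$, independently of $n$. Alexandrov, Mironov and Morozov \cite{AMM} decomposed the corresponding partition function into the Kontsevich--Witten and Br\'ezin--Gross--Witten tau functions, and Chekhov and Norbury \cite{CN} proved a Givental-type decomposition for general spectral curves with hard edges. Proposition \ref{decomposition} extends the decomposition to $\alpha\ne0$. Its proof uses the global current method of \cite{AMM}, in a coordinate that appears in \cite{KZ}. The further ingredients here are the average over $\alpha$, which makes $a$ grow with $n$, and a $2$-adic argument showing that no pole cancels.

\section{Preliminaries}

This section collects the tools we need. The proofs of lemmas \ref{fk}--\ref{jackson} are in the appendix.

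\subsection{Combinatorial identities}

Let $x=4/(1-\zeta^2)$. Expansions in $1/x$ are taken at $\zeta=1$, so that $\zeta=\sqrt{1-4/x}$ and $\zeta':=d\zeta/dx=2/(x^2\zeta)$. The binomial theorem gives $\frac{1-\zeta}{2}=\sum_{k\ge0}\Cat_kx^{-k-1}$, where $\Cat_k$ is the Catalan number, and
\begin{equation}\label{binomial}
[x^{-k}]\zeta^{-2d-1}=\binom{2k}{k}\prod_{j=1}^d\frac{2k+2j-1}{2j-1},\qquad
[x^{-k}]\zeta^{2d-1}=\binom{2k}{k}\prod_{j=1}^{d}\frac{-(2j-1)}{2k-2j+1}.
\end{equation}
Therefore
\begin{equation}\label{AB}
c_kA_d(k)=(2d-1)!!\,k\,[x^{-k}]\zeta^{-2d-1},\qquad
c_kB_d(k)=-(2d-1)!!\,k\,[x^{-k}]\zeta^{2d+1}.
\end{equation}
For $k,l\ge1$ put $C(k,l)=\frac{2kl}{k+l}c_kc_l$. Let $\pi_k(x)$ be the polynomial part of $x^k\zeta$, and let $f_k=k\,\pi_k(x)/(1-\zeta^2)$. This is an even rational function of $\zeta$, with poles only at $\zeta=\pm1$.

\begin{lemma}\label{fk}
The expansions of $f_k$ at $\zeta=0$ and at $\zeta=\infty$ are, respectively,
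\[
\sum_{d\ge0}\frac{c_kA_d(k)}{(2d-1)!!}\,\zeta^{2d}\qquad\text{and}\qquad
\sum_{d\ge0}\frac{c_kB_d(k)}{(2d-1)!!}\,\zeta^{-2d-2}.
\]
At $x=\infty$ we have
\[
\zeta'f_k=\frac k2x^{k-1}+\sum_{l\ge1}C(k,l)x^{-l-1},\qquad
\sum_{k,l\ge1}C(k,l)x^{-k-l-2}=\frac{(\zeta')^2}{4\zeta^2}.
\]
\end{lemma}

\begin{lemma}\label{pruning}
For integers $\mu,d\ge0$,
\[
c_\mu A_d(\mu)=\sum_{\nu=1}^\mu\binom{2\mu}{\mu-\nu}H_d(\nu),\qquad
c_\mu B_d(\mu)=-\sum_{\nu=1}^\mu\binom{2\mu}{\mu-\nu}(-1)^\nu H_d(\nu).
\]
\end{lemma}

For $\mu\ge1$, let $J_\mu(M,N)$ count the factorisations $\sigma\tau$ of a fixed $\mu$-cycle in the symmetric group on $\mu$ letters, with a weight $M$ for each cycle of $\sigma$ and $N$ for each cycle of $\tau$. Jackson's formula \cite{Jac,SV} states that
\begin{equation}\label{jac}
J_\mu(M,N)=\mu!\sum_{p,q\ge1}\binom{\mu-1}{p-1,\ q-1,\ \mu+1-p-q}\binom Mp\binom Nq.
\end{equation}
We need a form of it that displays the poles in $\mu$. In terms of variables $w$ and $y$, and with $\mathcal S(z)=\sinh(z)/z$, put
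\[
b=\frac y2-2\arcsinh\frac w2,\qquad
\gamma_k(\mu)=\frac{(-1)^k(2k-1)!!}{4^k\prod_{j=1}^k(2\mu-2j+1)},\qquad
\Lambda_k=\frac{\mathcal S(y/2)^{\mu-1}\,\mathcal S(y/4)^{2k-2\mu-1}}{\sqrt{1+w^2/4}}.
\]

\begin{lemma}\label{jackson}
For $\mu\ge1$,
\[
J_\mu(M,N)=2c_\mu\,\mu!\sum_{k\ge0}\gamma_k(\mu)\,[w^{2k}y^{\mu+1-2k}]\ \Lambda_k\,e^{yM+b(N-M)}.
\]
\end{lemma}

\subsection{Virasoro constraints}

For a function $f$ and a first order differential operator $D$, write $\{f+D\}^2=f^2+2fD+D^2$, with all derivatives on the right. Put
\[
I_u(\xi)=\sum_{d\ge0}\frac{u_d}{(2d-1)!!}\,\xi^{2d},\qquad
D_u(\xi)=\sum_{d\ge0}(2d+1)!!\,\xi^{-2d-2}\,\partial_{u_d},
\]
and define $I_v,D_v$ in the same way. The Witten--Kontsevich theorem \cite{Kon}, in the Virasoro form of \cite{DVV}, says that
\begin{equation}\label{virKW}
\Big(\big\{I_u-\xi^2/\epsilon+D_u\big\}^2+\frac1{4\xi^2}\Big)e^{F^\psi(u)}=O(\xi^2).
\end{equation}
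By \cite[Theorem 1]{AN}, $e^{F^\Omega}$ is the generalised Br\'ezin--Gross--Witten tau function, with the parameters of that paper set to $\hbar=1$, $s^2=-\alpha^2$ and $t_d=\epsilon^{2d+1}v_d$. Its Virasoro constraints \cite{Ale} say that
\begin{equation}\label{virBGW}
\Big(\big\{I_v-1/\epsilon+D_v\big\}^2+\frac{1-4\alpha^2}{4\xi^2}\Big)e^{F^\Omega(v)}=O(1).
\end{equation}
These equations mean that the coefficients of $\xi^j$ vanish for $j\le0$ and for $j<0$ respectively. They determine $F^\psi$ and $F^\Omega$. The theorem of \cite{AN} is needed only to read the coefficients of the solution of \eqref{virBGW} as intersection numbers.

\subsection{Algebraic results}

Let $\ord$ be the $2$-adic valuation on $\Q$. Define
\[
\val\big(c\,w^iy^j\hbar^l\big)=\ord c+\tfrac32i+3j+4l,
\]
and let the valuation of a polynomial in $w,y,\hbar$ be the minimum over its terms. Let $\HH$ be the set of series $f=\sum_{d\ge0}f_d/d!$ in which $f_d\in\Q[w,y,\hbar]$ is homogeneous of degree $2d$ and $\val f_d\ge0$. This is a version of the classical ring of Hurwitz series. It contains every homogeneous polynomial of even degree and non-negative valuation. We write $\equiv$ for congruence modulo $2\HH$.

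\begin{lemma}\label{hurwitz}
The set $\HH$ is a ring. If $f\in2\HH$ has no constant term, then $e^f\equiv1$, and $(1+f)^j\equiv1$ for $j\in\Z$. If moreover $f\in4\HH$, then $(1+f)^j\equiv1$ for $j\in\frac12\Z$.
\end{lemma}

\begin{proof}
Closure under products follows from $(f\tilde f)_d=\sum_i\binom di f_i\tilde f_{d-i}$. Suppose $f\in\HH$ has no constant term. Then $(f^l/l!)_d$ is the sum of $\prod_Bf_{|B|}$ over partitions of a $d$-element set into $l$ blocks $B$, so $f^l/l!\in\HH$. Now use $e^f=\sum_l f^l/l!$ and $(1+f)^j=\sum_lj(j-1)\cdots(j-l+1)f^l/l!$.
\end{proof}

\section{Basic results on polygon diagrams}

\subsection{Dessins with a random weight}

Let $X=\{2,\dots,n\}$. By \cite[Theorem 3]{DHM}, for $\mu_1>0$ we have
\begin{align*}
P_{g,n}(\mu_1,\mu_X)={}&P_{g,n}(\mu_1-1,\mu_X)+\sum_{k\in X}\mu_kP_{g,n-1}(\mu_1+\mu_k-1,\mu_{X\setminus\{k\}})\\
&+\sum_{\substack{i+j=\mu_1-1\\ i\ge0,\ j\ge1}}\Big[P_{g-1,n+1}(i,j,\mu_X)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=X}}P_{g_1,|I|+1}(i,\mu_I)P_{g_2,|J|+1}(j,\mu_J)\Big].
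\end{align*}
Put
\[
Z=\exp\sum_{g\ge0,\,n\ge1}\frac{\hbar^{2g-2+n}}{n!}\sum_{\mu_1,\dots,\mu_n\ge0}P_{g,n}(\mu_1,\dots,\mu_n)\,t_{\mu_1}\cdots t_{\mu_n}.
\]
With $\partial_k=\partial/\partial t_k$, the recursion for $\mu_1=m+1$ becomes
\begin{equation}\label{virP}
\hbar^{-1}\partial_{m+1}Z=\Big(\hbar^{-1}\partial_m+\sum_{k\ge1}kt_k\partial_{k+m}+\sum_{\substack{i+j=m\\ i\ge0,\ j\ge1}}\partial_i\partial_j\Big)Z\qquad(m\ge0).
\end{equation}
Give $t_k$ degree $k$. By induction on the degree, a solution of \eqref{virP} is determined by its restriction to $t_1=t_2=\dots=0$. For $Z$ this restriction is $\exp(t_0/\hbar+K(t_0))$.

Now set $M=\hbar^{-1}$ and $N=\hbar^{-1}+\alpha$. Replace $\partial_0$ in \eqref{virP} by multiplication by $N$. The resulting equations are those of Kazarian and Zograf \cite[Section 2.1]{KZ}, whose variables are $(s,u,v,p_k)=(\hbar,M,N,kt_k)$. Their unique solution $Z_\alpha(t_1,t_2,\dots)$ with constant term $1$ is the partition function of dessins, with weights $M$ and $N$ on the vertices of the two colours. Its linear terms count rooted dessins with one face, that is,
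\begin{equation}\label{oneface}
\partial_\mu Z_\alpha\big|_{t=0}=\hbar^\mu J_\mu(M,N).
\end{equation}

\begin{proposition}\label{average}
We have $Z=e^{t_0/\hbar}\,\E\big[e^{t_0\alpha}Z_\alpha\big]$.
\end{proposition}

\begin{proof}
The operator $\partial_0$ acts on $e^{t_0N}Z_\alpha$ as multiplication by $N$, so this series satisfies \eqref{virP}. Those equations are linear and do not involve $\alpha$, so $\E[e^{t_0N}Z_\alpha]$ satisfies them too. Its restriction to $t_1=t_2=\dots=0$ is $\exp(t_0/\hbar+K(t_0))$.
\end{proof}

\subsection{One non-empty boundary component}

Let $\stir{n}{p}$ denote the Stirling numbers of the second kind, and put
\begin{equation}\label{Phi}
\Phi_k=\Lambda_k\,e^{K(b)}\sum_{p=0}^{n-1}\stir{n-1}{p}\hbar^{n-1-p}\big(b+\hbar K(b)\big)^p.
\end{equation}
This is a power series in $w,y,\hbar$ whose coefficients are polynomials in $\mu$. Write $\mu^{\underline j}=\mu(\mu-1)\cdots(\mu-j+1)$.

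\begin{proposition}\label{onepoint}
For $\chi>0$ and $\mu\ge1$,
\[
R_{g,n}(\mu,0,\dots,0)=2\sum_{\substack{2k+j+l=\chi+1\\ k,j,l\ge0,\ (k,j)\ne(0,0)}}\gamma_k(\mu)\ \mu^{\underline{2k+j-1}}\ [w^{2k}y^j\hbar^l]\,\Phi_k.
\]
\end{proposition}

\begin{proof}
By proposition \ref{average} and \eqref{oneface},
\[
\sum_{g\ge0}\hbar^{2g-2+n}P_{g,n}(\mu,0,\dots,0)=\partial_s^{\,n-1}\,\frac{\E[e^{s\alpha}\hbar^\mu J_\mu(M,N)]}{\E[e^{s\alpha}]}\bigg|_{s=0}.
\]
Insert lemma \ref{jackson}, in which the exponential is $e^{y/\hbar}e^{b\alpha}$. The ratio of averages replaces $e^{b\alpha}$ by
\[
e^{K(s+b)-K(s)}=\exp\Big(\hbar^{-1}e^{\hbar s}\big(b+\hbar K(b)\big)-\hbar^{-1}b\Big).
\]
The $(n-1)$-th derivative of this at $s=0$ is $\Phi_k/\Lambda_k$. For $(k,j)\ne(0,0)$ we have
\[
\hbar^\mu\,\mu!\,[y^{\mu+1-2k}]\,y^je^{y/\hbar}=\hbar^{2k+j-1}\,\mu^{\underline{2k+j-1}}.
\]
The term $k=j=0$ contributes only to $(g,n)=(0,1)$, because $\Phi_0=\delta_{n,1}$ at $w=y=0$. Taking the coefficient of $\hbar^\chi$ and dividing by $c_\mu$ gives the result.
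\end{proof}

\section{Intersection numbers}

\subsection{Weights}

Use the weights of theorem \ref{weights}, and give $\alpha$ weight $0$. Let $\mathcal A$ be the ring of series $\sum_{j\ge0}\hbar^jf_j$ in which $f_j\in\Q[\alpha,r,u,v]$ has weight at most $j$. The \emph{top part} of such a series keeps only the part of weight $j$ in each $f_j$. Taking top parts is a ring homomorphism.

\begin{lemma}\label{finite}
The series $Y$ is a well-defined element of $\mathcal A$ with $Y=1+O(\hbar)$. The series $G$ lies in $\mathcal A$ and has the form \eqref{Gdef}, and its top part is the series displayed in theorem \ref{weights}.
\end{lemma}

\begin{proof}
The condition $\sum d_i=3g-3+n$ is equivalent to $\sum(2d_i+1)/3=2g-2+n$. So each term of $F^\psi$ or $F^\Omega$ is a polynomial in $\alpha$ times a product of factors $\epsilon^{e}z$, where $z$ is a variable of weight $e$. The shift turns such a factor into $\epsilon^e(z+c\alpha+c'/\epsilon)$ with $c,c'\in\Q$, and $c'\ne0$ only if $e\ge5/3$. The order in $\epsilon$ of a shifted factor is thus at least $\max(1/3,e-1)$. Hence finitely many terms contribute to each power of $\hbar$. The shifted series lie in $\mathcal A$, are $O(\hbar)$, and have top parts $F^\psi(u)$ and $F^\Omega(v)$.

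The operator $\Delta$ strictly lowers weights, so $e^\Delta$ preserves $\mathcal A$ and does not change top parts. The top part of $Y(0,0)$ is $1$. Finally,
\[
e^{-K(r)}\,\E[e^{r\alpha}\alpha^j]=\big(\partial_r+K'(r)\big)^j\,1
\]
lies in $\Q[r][[\hbar]]$. Modulo $\hbar$ it equals its Gaussian counterpart, since $K=r^2/2+O(\hbar)$. Thus $G$ is $K$ plus the logarithm of an element $1+O(\hbar)$ of $\mathcal A$, and its top part is as claimed.
\end{proof}

\subsection{Decomposition of the dessin count}

Define
\begin{gather*}
u_d(t)=\sum_{k\ge1}c_kA_d(k)\,t_k,\qquad v_d(t)=\sum_{k\ge1}c_kB_d(k)\,t_k,\\
U=\sum_{k\ge1}\big(\hbar^{-1}\Cat_k+\alpha c_k\big)t_k+\frac12\sum_{k,l\ge1}C(k,l)\,t_kt_l.
\end{gather*}

\begin{proposition}\label{decomposition}
We have $Z_\alpha=e^U\,Y(u(t),v(t))/Y(0,0)$.
\end{proposition}

\begin{proof}
Put
\[
I=\frac{M+N}{2x}-\frac1{2\hbar}+\frac12\sum_{k\ge1}kt_kx^{k-1},\qquad D=\sum_{k\ge1}x^{-k-1}\partial_k.
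\]
Since $\frac14(M+N)^2=MN+\frac14\alpha^2$, the equations defining $Z_\alpha$ can be written as
\begin{equation}\label{loop}
[x^{-m-2}]\,\{I+D\}^2Z_\alpha=\delta_{m,0}\,\frac{\alpha^2}{4}\,Z_\alpha\qquad(m\ge0).
\end{equation}
The right side of the proposition has constant term $1$. So it suffices to show that $e^UY(u(t),v(t))$ satisfies \eqref{loop}.

\medskip\noindent\textbf{(A) A rational function of $\zeta$.}
Let
\[
\omega=-\frac{\zeta^2}{\epsilon(1-\zeta^2)^2}+\frac{\alpha}{1-\zeta^2}+\sum_{k\ge1}t_kf_k,\qquad
\mathcal D=\sum_{d\ge0}(2d+1)!!\,\big(\zeta^{-2d-2}\partial_{u_d}+\zeta^{2d}\partial_{v_d}\big).
\]
The first two terms of $\zeta'\omega$ are $-\zeta/(2\hbar)$ and $\alpha/(2x\zeta)$. Lemma \ref{fk} therefore gives
\[
I+DU=\zeta'\omega,\qquad D^2U=\frac{(\zeta')^2}{4\zeta^2}.
\]
By \eqref{AB} and the chain rule, $D$ acts on functions of $u(t),v(t)$ as $\zeta'\mathcal D$. Since $e^{-U}\{I+D\}^2e^U=\{I+DU+D\}^2+D^2U$, we obtain
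\begin{equation}\label{T}
e^{-U}\{I+D\}^2\,e^UY(u(t),v(t))=(\zeta')^2\,T,\qquad
T=\Big(\{\omega+\mathcal D\}^2+\frac1{4\zeta^2}\Big)Y\,\Big|_{u=u(t),\,v=v(t)}.
\end{equation}
Fix a monomial in $\hbar^{\pm1}$ and the $t_k$. Each coefficient of $Y$ in $\hbar$ is a polynomial, by lemma \ref{finite}. So the coefficient of this monomial in $T$ is an even rational function of $\zeta$, with poles only at $0,\pm1,\infty$. The corresponding coefficient of $(\zeta')^2T$ is a rational function of $x$, with poles only at $4,\infty,0$. The statements below are made coefficientwise.

\medskip\noindent\textbf{(B) The point $x=4$.}
Here $\zeta=0$, and lemma \ref{fk} gives $\omega=I_{u(t)+u^*}(\zeta)-\zeta^2/\epsilon$. In \eqref{virKW}, put $\xi=\zeta$ and replace $u$ by $u+u^*$. Then multiply by $\exp F^\Omega(v+v^*)$ and apply $e^\Delta$. We have
\[
e^\Delta u_d\,e^{-\Delta}=u_d+(2d-1)!!\,(2d+1)!!\,\partial_{v_d},
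\]
and $e^\Delta$ commutes with all derivatives. The effect on the operator in \eqref{virKW} is thus to replace $D_u$ by $\mathcal D$. Evaluating at $u(t),v(t)$ gives $T=O(\zeta^2)$. As $(\zeta')^2=4/(x^4\zeta^2)$, the function $(\zeta')^2T$ has no pole at $x=4$.

\medskip\noindent\textbf{(C) The point $x=0$.}
Put $\eta=1/\zeta$, so that $\eta^2=x/(x-4)$. At $\eta=0$, lemma \ref{fk} gives
\[
\omega=\eta^2\big(I_{v(t)+v^*}(\eta)-1/\epsilon\big),\qquad
\mathcal D=\eta^2\Big(D_v(\eta)+\sum_{d\ge0}(2d+1)!!\,\eta^{2d}\partial_{u_d}\Big).
\]
Also $1/(4\zeta^2)=\eta^4/(4\eta^2)$. Repeat the argument of (B), with $u$ and $v$ exchanged and \eqref{virBGW} in place of \eqref{virKW}. This gives $T=\alpha^2\eta^2Y+O(\eta^4)$. Since $(\zeta')^2=4\eta^2/x^4$, we get
\[
(\zeta')^2T=\frac{\alpha^2}{4x^2}\,Y+O(x^{-1})\qquad(x\to0).
\]

\medskip
By (A), (B) and (C), the difference $(\zeta')^2T-\alpha^2Y/(4x^2)$ is $x^{-1}$ times a polynomial in $x$. Its coefficient of $x^{-m-2}$ is zero for all $m\ge0$. By \eqref{T}, this is \eqref{loop}.
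\end{proof}

\subsection{Polygon counts and pruned polygon counts}

\begin{proof}[Proof of theorem \ref{formula}]
Put $r(t)=\sum_{k\ge0}c_kt_k$. Propositions \ref{average} and \ref{decomposition} give
\[
\log Z=\hbar^{-1}\sum_{k\ge0}\Cat_kt_k+\frac12\sum_{k,l\ge1}C(k,l)\,t_kt_l+G\big(r(t),u(t),v(t)\big).
\]
For $\chi>0$, the coefficient of $\hbar^\chi$ is $G_\chi(r(t),u(t),v(t))$. On such a function $\partial_\mu$ acts as
\[
c_\mu\Big(\partial_r+\sum_d\big(A_d(\mu)\partial_{u_d}+B_d(\mu)\partial_{v_d}\big)\Big).
\]
This includes $\mu=0$, since $A_d(0)=B_d(0)=0$. The formula for $R_{g,n}$ follows.

By \cite[Propositions 11 and 13]{DHM}, for $\chi>0$ we have
\[
P_{g,n}(\mu_1,\dots,\mu_n)=\sum_{0\le\nu_i\le\mu_i}Q_{g,n}(\nu_1,\dots,\nu_n)\prod_{i=1}^n\ell(\mu_i,\nu_i),
\]
where $\ell(\mu,0)=c_\mu$ and $\ell(\mu,\nu)=\binom{2\mu}{\mu-\nu}$ for $\nu\ge1$. The matrix $\ell$ is unitriangular. By lemma \ref{pruning}, it sends the sequences $\delta_{\nu,0}$, $H_d(\nu)$ and $-(-1)^\nu H_d(\nu)$ to $c_\mu$, $c_\mu A_d(\mu)$ and $c_\mu B_d(\mu)$ respectively. Inverting it in each variable gives the formula for $Q_{g,n}$.
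\end{proof}

\subsection{Counts in low complexity}

\begin{proof}[Proof of proposition \ref{examples}]
Put $\beta=(1-4\alpha^2)/8$. From \eqref{virBGW} we get $F^\Omega=\beta(\epsilon v_0+\epsilon^2v_0^2/2)+O(\epsilon^3)$. The terms of $F^\psi$ that we need follow from $\int_{\Mbar_{0,3}}1=1$ and $\int_{\Mbar_{1,1}}\psi_1=1/24$ by the string and dilaton equations. Write $p_d=u_d+(2d-1)!!\,\alpha$ and $q=v_0-\alpha$. Up to terms independent of $u$ and $v$,
\begin{align*}
\log Y={}&\epsilon\Big(\frac{p_0^3}{6}+\frac{p_1}{24}-\frac{p_0}{4}+\beta q\Big)\\
&+\epsilon^2\Big(\frac{p_0^3p_1}{6}-\frac{p_0^4}{4}+\frac{p_0p_2}{24}+\frac{p_1^2}{48}-\frac{p_0p_1}{2}+\frac{9p_0^2}{16}+\frac{\beta(q^2+p_0^2)}{2}\Big)+O(\epsilon^3).
\end{align*}
Averaging with $K=\frac{r^2}{2}+\hbar\big(r+\frac{r^3}{6}\big)+\hbar^2\big(\frac{r^2}{2}+\frac{r^4}{24}\big)+O(\hbar^3)$ gives
\begin{align*}
G_1={}&r+\frac{u_0}{16}+\frac{u_1}{96}-\frac{3v_0}{32}+\frac{r^3}{6}+\frac{u_0^3+3ru_0^2+3r^2(u_0-v_0)}{24},\\
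16\,G_2={}&8r^2+\frac{(r+u_0)u_2+ru_1}{24}+\frac{u_1^2}{48}+\frac{31ru_0-37rv_0+13u_0^2}{8}-\frac{u_0v_0}{2}+\frac{v_0^2}{16}\\
&+\frac{2r^4}{3}+\frac{(r+u_0)^3u_1}{6}+\frac{r^3(2u_0-3v_0)}{2}+\frac{r^2(u_0^2-4u_0v_0+v_0^2)}{4}-\frac{ru_0^2(2u_0+3v_0)}{6}-\frac{u_0^4}{8}.
\end{align*}
Apply theorem \ref{formula}, using $B_0(\mu_i)=2\rho_i$. The quadratic and quartic parts of $G_2$ give $R_{1,2}$ and $R_{0,4}$.
\end{proof}

In the same way, $G_1$ gives the formulae of \cite{DHM} for the pair of pants and the one-holed torus.

\section{Denominators}

The upper bound on the denominator will follow from lemma \ref{finite}. For the lower bound we show that one term of proposition \ref{onepoint} dominates each residue $2$-adically. Fix $(g,n)$ with $\chi>0$. Define $\iota\in\{0,1\}$ by $\chi+1=2a+\iota$, so that $\iota$ has the parity of $n-1$. Put $\lambda=\frac32(n-1)-\ord(g!)$.

\begin{lemma}\label{dominant}
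Let $\mu\in\frac12+\Z$ and $k\ge0$. Consider the terms of $\Phi_k$ that have degree $\chi+1$ in $w,y,\hbar$ and even degree in $w$. The term in $w^{2a}y^\iota$ has valuation exactly $\lambda+\iota/2$, and every other such term has larger valuation.
\end{lemma}

\begin{proof}
Let $W=\exp(w^2/8)$. Since $\val(w^2/8)=0$, we have $W\in\HH$, and $W^2\equiv1$ by lemma \ref{hurwitz}. Write $b=y/2-wV$. The expansions
\[
\frac1{\sqrt{1+w^2/4}}=\sum_{d\ge0}(-1)^d(2d-1)!!\,\frac{(w^2/8)^d}{d!},\qquad
V=\sum_{d\ge0}\frac{(-1)^d(2d-1)!!}{2d+1}\,\frac{(w^2/8)^d}{d!}
\]
show that both series lie in $\HH$ and are congruent to $W$.

Since $\ord((2d+1)!)=d+\ord(d!)$, the $d$-th components of $\mathcal S(y/2)$ and $\mathcal S(y/4)$ have valuations $3d$ and $d$. Hence $\mathcal S(y/2)-1\in4\HH$ and $\mathcal S(y/4)-1\in2\HH$. The exponent $2k-2\mu-1$ is an integer, so lemma \ref{hurwitz} gives $\Lambda_k\equiv W$.

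Next take a term $\hbar^{2g'-2+n'}b^{n'}/n'!$ of $K(b)$ and expand $b=y/2-wV$. We obtain powers of $V$ multiplied by monomials of positive even degree $2g'-2+2n'$. We have $\val(y/2)=2$, $\val(w)=\frac32$ and $\ord(n'!)\le n'-1$, so these monomials have valuation at least $\frac32n'-(n'-1)>1$. Hence $K(b)\in2\HH$ and $e^{K(b)}\equiv1$. In $\hbar K(b)/b$ the corresponding monomials have the same degree and valuation at least $4$. So $b+\hbar K(b)$ is $b$ times a series congruent to $1$.

Substituting these facts into \eqref{Phi} gives
\[
\Phi_k=\sum_{0\le i\le p\le n-1}\stir{n-1}{p}\binom pi\hbar^{n-1-p}\Big(\frac y2\Big)^i(-w)^{p-i}\,\varphi_{p,i},
\qquad\varphi_{p,i}\in\HH,\quad\varphi_{p,i}\equiv W^{p-i+1}.
\]
The monomial in front of $\varphi_{p,i}$ has degree $n-1$. So the part of $\Phi_k$ of degree $\chi+1=2g+n-1$ involves only the part of $\varphi_{p,i}$ of degree $2g$. In that degree, the summand $(p,i)$ has valuation at least
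\[
\lambda+\frac i2+\frac52(n-1-p).
\]
We now discard everything of valuation greater than $\lambda+\iota/2$. This removes the summands with $p<n-1$ or $i>\iota$. In the others we may replace $\varphi_{p,i}$ by any congruent series, as the error has valuation at least $\lambda+1$.

If $\iota=1$, the summand $(n-1,0)$ becomes $(-w)^{n-1}W^n$. This is odd in $w$ and can be ignored. In the remaining summand $(n-1,\iota)$ the exponent $p-i$ is even, so $\varphi_{p,i}\equiv W$. What is left in degree $\chi+1$ is
\[
\binom{n-1}{\iota}\Big(\frac y2\Big)^\iota w^{n-1-\iota}\,\frac{(w^2/8)^g}{g!}.
\]
The binomial coefficient is odd. So this is a multiple of $w^{2a}y^\iota$ with valuation exactly $\lambda+\iota/2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{denominator}]
By lemma \ref{finite}, the variable $v_d$ occurs in $G_\chi$ only if $2d+1\le\chi$, that is, only if $d+1\le a$. The denominator of $B_d(\mu)$ then divides $(2\mu-1)\cdots(2\mu-2a+1)$. By theorem \ref{formula}, the denominator of $R_{g,n}$ divides the stated product.

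Both sides of proposition \ref{onepoint} are rational functions of $\mu$, so they agree identically. Fix $m$ with $1\le m\le a$, and take residues at $\mu=m-\frac12$. Only the terms with $m\le k\le a$ contribute. For these,
\[
\Res_{\mu=m-1/2}\gamma_k(\mu)=\pm\frac{(2k-1)!!}{8^k\,(m-1)!\,(k-m)!},\qquad
\ord\big((m-\tfrac12)^{\underline{2k+j-1}}\big)=-(2k+j-1).
\]
Let $\phi$ be the value of $[w^{2k}y^j\hbar^l]\Phi_k$ at $\mu=m-\frac12$. The contribution of $(k,j,l)$ to the residue has $2$-adic valuation
\[
2-5k-j+\ord\phi-\ord\big((m-1)!\,(k-m)!\big).
\]
Since $2k+j+l=\chi+1$, this equals
\[
2-4(\chi+1)-\ord\big((m-1)!\big)+\val\big(\phi\,w^{2k}y^j\hbar^l\big)-\ord\big((k-m)!\big).
\]
The first three terms do not depend on $(k,j,l)$. By lemma \ref{dominant}, the fourth attains its minimum only at $(k,j,l)=(a,\iota,0)$, where it is finite. The fifth is also minimal at $k=a$. So exactly one contribution has least valuation, and the residue is nonzero.

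It follows that the factor $2\mu_1-2m+1$ does not cancel in $R_{g,n}$. By symmetry, the same holds in every variable.
\end{proof}

\begin{proof}[Proof of theorem \ref{weights}]
The statements about $G_\chi$ are lemma \ref{finite}.

For (i), note that $B_d$ has a pole at $m-\frac12$ only if $2d+1\ge2m-1$. By theorem \ref{formula}, a nonzero iterated residue requires a monomial of $G_\chi$ of weight at least $\sum_j(2m_j-1)$.

For (ii), the dependence on the parity of $\nu_1$ comes from the terms $(-1)^{\nu_1}H_d(\nu_1)\partial_{v_d}$ with $d\le a-1$. These have degree at most $2a-1$. When $\nu_2=\dots=\nu_n=0$, that degree is attained provided $r^{n-1}v_{a-1}$ occurs in $G_\chi$. This monomial is the only possible source of the pole of $R_{g,n}(\mu,0,\dots,0)$ at $a-\frac12$, and that pole exists by theorem \ref{denominator}.
\end{proof}

\appendix

\section{Proofs of combinatorial identities}

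\begin{proof}[Proof of lemma \ref{fk}]
Let $\tilde x=4/(1-\tilde\zeta^2)$ be a second copy of $x$. From the definition of $\pi_k$,
\[
\sum_{k\ge0}\pi_k(x)\,\tilde x^{-k}=\frac{\tilde\zeta}{1-x/\tilde x}=\frac{(1-\zeta^2)\,\tilde\zeta}{\tilde\zeta^2-\zeta^2},
\qquad\text{so}\qquad
f_k=k\,[\tilde x^{-k}]\,\frac{\tilde\zeta}{\tilde\zeta^2-\zeta^2}.
\]
Expanding in $\zeta^2$ or in $\zeta^{-2}$, and using \eqref{AB}, gives the first two expansions.

Next, $\zeta'f_k=k\pi_k/(2x\zeta)$ and $\pi_k/\zeta=x^k+O(x^{-1})$. For $l\ge1$, equation \eqref{binomial} gives
\[
[x^{-l}]\,\frac{\pi_k}{\zeta}=-\sum_{j=0}^k\frac1{2j-1}\binom{2j}{j}\binom{2k+2l-2j}{k+l-j}=\frac{l}{k+l}\binom{2k}{k}\binom{2l}{l}.
\]
The last equality follows by induction on $k$ with $k+l$ fixed. The inductive step reduces to $l-\frac{k(2l+1)}{2k-1}=-\frac{k+l}{2k-1}$. This proves the formula for $\zeta'f_k$.

Finally $\sum_k2kc_kx^{-k}=2x^{-1}\zeta^{-3}$, so
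\[
\sum_{k+l=j}C(k,l)=\frac1{2j}\,[x^{-j}]\,4x^{-2}\zeta^{-6}=(j-1)4^{j-2}.
\]
Multiplying by $x^{-j-2}$ and summing over $j\ge2$ gives $x^{-4}\zeta^{-4}=(\zeta')^2/(4\zeta^2)$.
\end{proof}

\begin{proof}[Proof of lemma \ref{pruning}]
Put $\zeta=(1-z)/(1+z)$, so that $x=(1+z)^2/z$. For a power series $f(z)$, Lagrange inversion gives
\[
\mu\,[x^{-\mu}]f=\sum_{\nu=1}^\mu\binom{2\mu}{\mu-\nu}\,\nu\,[z^\nu]f.
\]
The series
\[
\sum_{p\ge1}\frac{s^p}{p}\big(\zeta^{-p}-1\big)=\log\frac{(1-s)(1-z)}{1-s-z-sz}
\]
is symmetric in $s$ and $z$. Hence $\nu\,[z^\nu]\zeta^{-p}=p\,[z^p]\zeta^{-\nu}$, and in particular $H_d(\nu)=(2d-1)!!\,\nu\,[z^\nu]\zeta^{-2d-1}$. The first identity now follows from \eqref{AB}. So does the second, because $z\mapsto-z$ sends $\zeta$ to $1/\zeta$.
\end{proof}

\begin{proof}[Proof of lemma \ref{jackson}]
Treat $M$ and $N$ as complex numbers. Substitute $\binom Nq=\Res_{b=0}e^{b(N+1)}(e^b-1)^{-q-1}\,db$ into \eqref{jac}, and do the same for $\binom Mp$ with a variable $b'$. The trinomial theorem gives
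\[
J_\mu=\mu!\,\Res_{b'=0}\,\Res_{b=0}\ e^{b'M+bN}\,\frac{\big(2\sinh\frac{b'+b}{2}\big)^{\mu-1}}{\big(4\sinh\frac{b'}2\sinh\frac b2\big)^{\mu+1}}\,db\,db'.
\]
Take small contours with $|b|\ll|b'|$, and replace $b'$ by $y=b'+b$. For fixed $y$, replace $b$ by $w=2\sinh(y/4-b/2)$, and put $w_0=2\sinh(y/4)$. Then
\[
b=\frac y2-2\arcsinh\frac w2,\qquad db=-\frac{dw}{\sqrt{1+w^2/4}},\qquad 4\sinh\frac{b'}2\sinh\frac b2=w_0^2-w^2,
\]
and the inner residue is taken at $w=w_0$.

Expand $e^{yM+b(N-M)}/\sqrt{1+w^2/4}$ in powers of $w$, with coefficients holomorphic near $y=0$. The substitution $w\mapsto w^2$ gives
\[
\Res_{w=w_0}\frac{-w^j\,dw}{(w_0^2-w^2)^{\mu+1}}=\frac{(-1)^\mu}{2}\binom{(j-1)/2}{\mu}\,w_0^{\,j-1-2\mu}.
\]
For odd $j$ this is either zero or holomorphic at $y=0$, so it contributes nothing to the outer residue. For $j=2k$, equation \eqref{binomial} gives
\[
(-1)^\mu\binom{k-1/2}{\mu}=4^{-\mu}\,[x^{-\mu}]\zeta^{2k-1}=4^{k-\mu}\cdot2c_\mu\,\gamma_k(\mu).
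\]
Also
\[
\Big(2\sinh\frac y2\Big)^{\mu-1}w_0^{\,2k-1-2\mu}=2^{2\mu+1-2k}\,y^{2k-\mu-2}\,\mathcal S(y/2)^{\mu-1}\,\mathcal S(y/4)^{2k-2\mu-1}.
\]
Multiplying these and taking the residue at $y=0$ proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} A. Alexandrov, Cut-and-join description of generalized Brezin--Gross--Witten model, \emph{Adv. Theor. Math. Phys.} 22 (2018). arXiv:1608.01627.

\bibitem{AMM} A. Alexandrov, A. Mironov and A. Morozov, BGWM as second constituent of complex matrix model, \emph{J. High Energy Phys.} 12 (2009), 053. arXiv:0906.3305.

\bibitem{AN} A. Alexandrov and P. Norbury, Super volumes and KdV tau functions. arXiv:2412.17272.

\bibitem{Bor} G. Borot, Formal multidimensional integrals, stuffed maps, and topological recursion, \emph{Ann. Inst. Henri Poincar\'e D} 1 (2014). arXiv:1307.4957.

\bibitem{CN} L. Chekhov and P. Norbury, Topological recursion with hard edges, \emph{Internat. J. Math.} 30 (2019). arXiv:1702.08631.

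\bibitem{DVV} R. Dijkgraaf, H. Verlinde and E. Verlinde, Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity, \emph{Nuclear Phys. B} 348 (1991), 435--456.

\bibitem{DHM} N. Do, J. He and D. V. Mathews, Counting non-crossing permutations on surfaces of any genus, \emph{Electron. J. Combin.} 28(4) (2021), P4.9. Results are numbered as in the 2019 preprint, arXiv:1909.12055.

\bibitem{DKM} N. Do, M. A. Koyama and D. V. Mathews, Counting curves on surfaces, \emph{Internat. J. Math.} 28 (2017), 1750012.

\bibitem{DN} N. Do and P. Norbury, Topological recursion for irregular spectral curves, \emph{J. Lond. Math. Soc.} 97 (2018). arXiv:1412.8334.

\bibitem{Jac} D. M. Jackson, Some combinatorial problems associated with products of conjugacy classes of the symmetric group, \emph{J. Combin. Theory Ser. A} 49 (1988), 363--369.

\bibitem{KZ} M. Kazarian and P. Zograf, Virasoro constraints and topological recursion for Grothendieck's dessin counting, \emph{Lett. Math. Phys.} 105 (2015). arXiv:1406.5976.

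\bibitem{Kon} M. Kontsevich, Intersection theory on the moduli space of curves and the matrix Airy function, \emph{Comm. Math. Phys.} 147 (1992), 1--23.

\bibitem{MN} J. A. Mingo and A. Nica, Annular noncrossing permutations and partitions, and second-order asymptotics for random matrices, \emph{Int. Math. Res. Not.} (2004), 1413--1460.

\bibitem{SV} G. Schaeffer and E. Vassilieva, A bijective proof of Jackson's formula for the number of factorizations of a cycle, \emph{J. Combin. Theory Ser. A} 115 (2008), 903--924.

\bibitem{YZ} D. Yang and J. Zhou, Grothendieck's dessins d'enfants in a web of dualities. III. arXiv:2204.11074.

\end{thebibliography}

\end{document}
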